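\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,geometry,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\USC}{USC}
\DeclareMathOperator{\LSC}{LSC}

\begin{document}

\title[Strong comparison for the special Lagrangian equation]{Strong comparison for singular solutions of the special Lagrangian equation}
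\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong comparison principle for viscosity sub- and supersolutions of the special Lagrangian equation, in every dimension and for every phase, when one of the two functions is semiconvex or semiconcave. The other function need only be semicontinuous. This covers the singular solutions of Nadirashvili--Vl\u{a}du\c{t}, Wang--Yuan, Mooney--Savin and Mooney--Shankar. The one-sided bound is needed only along an arbitrarily thin cone of directions, and the phase may be any locally Lipschitz function of $(x,u,Du)$.

Without any one-sided bound, we show that a nonempty contact set of a Lipschitz pair cannot be covered by countably many $C^1$ hypersurfaces. In particular, there are no counterexamples of Pogorelov type. Both results fail for H\"older phases and for the complex version of the equation. The proofs rest on a maximum principle, on the contact set, for Hamiltonians which are convex in the gradient variable.
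\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the {\em strong comparison principle}
\begin{equation}\tag{SC}\label{SC}
u\le v \ \text{in } X \quad\Longrightarrow\quad u<v \ \text{in } X \quad\text{or}\quad u\equiv v \ \text{in } X
\end{equation}
on connected open sets $X\subset\R^n$, $n\ge2$. Here $u$ is a viscosity subsolution and $v$ is a viscosity supersolution of
\begin{equation}\label{eq}
F(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u)=\psi(x,u,Du).
\end{equation}
When the {\em phase} $\psi$ is a constant $c$, this is the {\em special Lagrangian equation} of Harvey and Lawson \cite{HL82}. In that case ordinary comparison holds for every $c\in(-n\pi/2,n\pi/2)$, and the Dirichlet problem on a ball has a unique continuous solution for each continuous boundary datum \cite{HL09}. The principle \eqref{SC} asks whether this solution depends {\em strictly} monotonically on the datum.

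For smooth functions, \eqref{SC} is Hopf's theorem. This settles the constant phases $|c|\ge(n-2)\pi/2$, for which viscosity solutions are analytic \cite{WY14}. In the {\em subcritical} range $|c|<(n-2)\pi/2$ there are solutions with unbounded Hessian \cite{NV,WY13}, and even solutions whose gradient jumps across a hypersurface \cite{MS,MSh}. Ellipticity degenerates at these singularities. The problem is whether contact can be confined to the singular set, or can stop when it reaches that set. For the Monge--Amp\`ere equation in dimensions $n\ge3$, the first possibility does occur, along the singular line of Pogorelov's solutions \cite{HL16,JT}.

All of the singular solutions just mentioned are semiconvex or semiconcave, and the semiconvex class has become the main setting for the subcritical theory \cite{MSh,Fan}. We will prove \eqref{SC} in this class, and in the following larger one.

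\begin{defn}[Directional monotonicity]\label{defn:M}
A function $u$ has {\em property (M) at $x_0$} if it is Lipschitz on a ball $U$ about $x_0$ and there are a nonempty open cone $\cD\subset\R^n$, an invertible matrix $J$ and a constant $K\ge0$ such that
\begin{equation}\tag{M}\label{M}
\pair{J(Du(x)-Du(y))}{x-y}\ge-K|x-y|^2
\end{equation}
for all points of differentiability $x,y\in U$ with $x-y\in\cD$.
\end{defn}

Semiconvex functions have this property with $J=I$, and semiconcave functions with $J=-I$. For a Lipschitz function, it is enough to have semiconvexity or semiconcavity along the lines whose directions lie in an arbitrarily thin cone. Functions which are semiconvex in some of the variables and semiconcave in the others satisfy \eqref{M} with $J=\operatorname{diag}(I,-I)$.

Let us describe the results. In all of them $\psi$ is locally Lipschitz, and $E:=\{u=v\}$ is the {\em contact set} of an ordered pair $u\le v$ as above.
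\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If at each point one of $u,v$ has property (M), then \eqref{SC} holds. There is no restriction on the dimension, on the values of $\psi$ or on the size of $K$. For Lipschitz functions, (M) may even fail on a closed set of codimension two, in the sense made precise in Theorem \ref{thm:main}.
\item If near each point one of $u,v$ is Lipschitz, then $E$ is empty or cannot be covered by countably many $C^1$ hypersurfaces (Theorem \ref{thm:thin}). Thus two Lipschitz solutions never touch only at a point, or only along a curve or a hypersurface.
\item \eqref{SC} holds for all semicontinuous pairs if $\inf\psi>(n-2)\pi/2$ (Corollary \ref{cor:super}). It holds for all locally Lipschitz pairs if $n=2$ and $\psi=\psi(x,u)$, where $\psi$ may change sign (Theorem \ref{thm:plane}).
\end{enumerate}
We do not settle \eqref{SC} for completely arbitrary pairs at subcritical phases. Our results show that, in a Lipschitz counterexample, both functions would have to violate (M) at every boundary point of $E$.

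Here are two situations to which the results apply.

\begin{example}[Solutions with gradient jumps]
Let $u$ be one of the non-$C^1$ solutions of \cite{MS,MSh}, restricted to a closed ball. Let $v$ be the viscosity solution with the same phase and a continuous boundary datum $\varphi\ge u$, $\varphi\not\equiv u$. Then $v>u$ in the whole open ball, including the singular hypersurface and both of its sides. No information on the regularity of $v$ is needed.
\end{example}

\begin{example}[Gradient dependent phases]
Translators and self-similar solutions of Lagrangian mean curvature flow correspond to $\psi=c+\pair{a}{x}+\pair{b}{Du}$ and to $\psi=c+\beta(\pair{x}{Du}-2u)$. Smooth gradient dependent phases can produce singularities even in the supercritical range \cite{BS}. For instance, $\frac34|x_1|^{4/3}+\frac t2(x_2^2+\dots+x_n^2)$ solves \eqref{eq} with
\[
\psi(p)=\tfrac\pi2-\arctan(3p_1^2)+(n-1)\arctan t,
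\]
and $\inf\psi>(n-2)\pi/2$ for large $t$. Hence the first statement in (iii) cannot be reduced to Hopf's theorem by regularity theory.
\end{example}

We turn to earlier work. Strong comparison between two viscosity solutions is classical under uniform ellipticity; see Trudinger \cite{T}. Without uniform ellipticity, Caffarelli, Li and Nirenberg \cite{CLN} proved it when one of the functions is $C^2$. Li, Nguyen and Wang \cite{LNW} treated equations of conformal type when one of the functions is $C^{1,1}$. Harvey and Lawson \cite{HL16} gave a sufficient condition in terms of the monotonicity set of the equation, which amounts to uniform ellipticity when that set is a cone. For Monge--Amp\`ere type equations, Jian and Tu \cite{JT} proved the principle at points of strict convexity.

For constant subcritical phases, Chen, Shankar and Yuan \cite{CSY} proved that convex solutions are analytic. Mooney and Shankar \cite{MSh} found the sharp semiconvexity constant up to which analyticity persists. Beyond that constant, \eqref{SC} was not known, to our knowledge, even for two semiconvex solutions. The usual way of restoring uniform ellipticity is the Lewy--Yuan rotation of the gradient graph \cite{Y}. It does not apply here, because it does not preserve subsolutions: the completed gradient graphs in \cite{MS,MSh} contain open vertical pieces which are not minimal.

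Instead, we deform $u$ by one small step of the Hamilton--Jacobi equation $u_t=H(x,Du)$, with $H$ convex in the gradient. To first order, the phase increases by the trace of $D^2H$ on a Lagrangian plane, and the error is bounded independently of the Hessian of $u$. Convexity of $H$ means that we only test $u$ from above and $v$ from below, so the vertical pieces cause no difficulty. The outcome is a maximum principle on $E$, to which we apply exponential barriers of Hopf type in the variables $(x,p)$. The deformation is related to Korevaar's normal variations \cite{K}, and the maximum principle resembles the one used by White \cite{W} to define minimal varieties in the viscosity sense. The viscosity tools are those of \cite{CIL}.

The paper is organized as follows. Section \ref{sec:back} fixes the notation. Section \ref{sec:approx} contains a refined theorem on sums and the estimate for the variation of the phase. These are combined in Section \ref{sec:MP} to give the maximum principle. The results (i)--(iii) are proved in Section \ref{sec:SC}, and Section \ref{sec:ex} presents the counterexamples.

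\section{Background notions}\label{sec:back}

We write $\cS(n)$ for the space of symmetric $n\times n$ matrices, $A[\xi]:=\pair{A\xi}{\xi}$, and $\overline B_L:=\{p\in\R^n:|p|\le L\}$. Since $DF(A)=(I+A^2)^{-1}$, the operator $F$ is increasing and $|F(A+tI)-F(A)|\le n|t|$. Except in Section \ref{sec:ex}, $\psi$ is a locally Lipschitz function on $X\times\R\times\R^n$.

\subsection{Subsolutions, supersolutions and duality}
Let $J^{2,+}_xu$ be the set of pairs $(D\varphi(x),D^2\varphi(x))$, where $\varphi$ is $C^2$ and $u-\varphi$ has a local maximum at $x$. Set $J^{2,-}_xv:=-J^{2,+}_x(-v)$.

\begin{defn}
An {\em ordered pair} on $X$ consists of real valued functions $u\in\USC(X)$ and $v\in\LSC(X)$ such that $u\le v$ and, for every $x\in X$,
\[
F(A)\ge\psi(x,u(x),p)\quad\forall\,(p,A)\in J^{2,+}_xu,\qquad
F(B)\le\psi(x,v(x),q)\quad\forall\,(q,B)\in J^{2,-}_xv .
\]
\end{defn}

The contact set $E=\{v-u\le0\}$ is relatively closed in $X$, and $\partial E$ will denote its boundary relative to $X$. Since $F$ is odd, $(-v,-u)$ is an ordered pair for the phase $-\psi(x,-r,-p)$, with the same contact set. Moreover, property (M) is invariant under a change of sign of the function, since one can replace $J$ by $-J$. This {\em duality} allows us to assume, in local arguments, that the function which is Lipschitz or has property (M) is $u$.

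\subsection{Lagrangian planes}
The map $A\mapsto\arctan A$ sends $\cS(n)$ onto the interior of the compact set
\[
\cK:=\{\Theta\in\cS(n):\ -\tfrac\pi2I\le\Theta\le\tfrac\pi2I\}.
\]
To $\Theta\in\cK$ we associate the $n$-plane
\[
P_\Theta:=\{((\cos\Theta)\xi,(\sin\Theta)\xi):\ \xi\in\R^n\}\subset\R^n\times\R^n .
\]
If $\Theta=\arctan A$, then $P_\Theta$ is the graph of $A$ and $\tr\Theta=F(A)$. Each $P_\Theta$ is Lagrangian, which means that
\begin{equation}\label{lag}
(a,b)\perp P_\Theta\quad\Longleftrightarrow\quad(b,-a)\in P_\Theta .
\end{equation}
Let $\Pi_\Theta$ be the orthogonal projection onto $P_\Theta$, and set $\tr_\Theta Q:=\tr(\Pi_\Theta Q)$ for $Q\in\cS(2n)$. Both depend continuously on $\Theta$. For $\Theta=\arctan A$ one has
\begin{equation}\label{trace}
\tr_\Theta Q=\tr\big[(I+A^2)^{-1}(R+S^{\mathsf T}A+AS+ATA)\big],\qquad
Q=\begin{pmatrix}R&S^{\mathsf T}\\ S&T\end{pmatrix}.
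\end{equation}

\subsection{The secant cone}
Let $u$ be Lipschitz on an open set $U$. Its generalized gradient $\partial u(x)$ is the convex hull of the limits of $Du(x_j)$ along points of differentiability $x_j\to x$. It contains $D\varphi(x)$ whenever $\varphi$ is $C^1$ and $u-\varphi$ has a local maximum at $x$ \cite[Chapter 2]{Cl}. The {\em secant cone} of $u$ on $U$ is
\[
\cC(u,U):=\overline{\{t(x-y,p-q):\ t\ge0,\ x,y\in U,\ p\in\partial u(x),\ q\in\partial u(y)\}} .
\]
If \eqref{M} holds on $U$, then it passes to limits and convex combinations of gradients, because $\cD$ is open. Therefore
\begin{equation}\label{Mcone}
(\xi,\eta)\in\cC(u,U),\ \ \xi\in\cD\quad\Longrightarrow\quad\pair{J\eta}{\xi}\ge-K|\xi|^2 .
\end{equation}

\section{Semiconvex approximation and the variation of the phase}\label{sec:approx}

We first revisit the theorem on sums of \cite{CIL} in order to locate the planes which it produces.

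\begin{lem}[Theorem on sums with control of the plane]\label{lem:sums}
Let $u$ be Lipschitz and $v$ lower semicontinuous on an open set $\Omega$, and let $\Phi\in C^2(\Omega\times\Omega)$. Suppose that $u(x)-v(y)-\Phi(x,y)$ has a local maximum at $(\hat x,\hat y)$. Then there are $(p_j,A_j)\in J^{2,+}_{x_j}u$, $(q_j,B_j)\in J^{2,-}_{y_j}v$ and $\delta_j\searrow0$ such that
\begin{enumerate}[label=(\alph*)]
\item $(x_j,y_j)\to(\hat x,\hat y)$, $v(y_j)\to v(\hat y)$ and $(p_j,-q_j)\to D\Phi(\hat x,\hat y)$;
\item $\operatorname{diag}(A_j,-B_j)\le D^2\Phi(\hat x,\hat y)+\delta_jI$;
\item $\arctan A_j\to\Theta\in\cK$, where $P_\Theta\subset\cC(u,\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
After adding $|x-\hat x|^4+|y-\hat y|^4$ to $\Phi$, we may assume that the maximum is strict on $V\times V'$, where $V,V'\subset\Omega$ are closed balls centered at $\hat x,\hat y$. Consider
\[
u^\veps(x):=\max_{z\in V}\Big(u(z)-\frac{|x-z|^2}{2\veps}\Big),\qquad
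v_\veps(y):=\min_{z\in V'}\Big(v(z)+\frac{|y-z|^2}{2\veps}\Big).
\]
The functions $u^\veps$ and $-v_\veps$ are semiconvex. As $\veps\searrow0$, $u^\veps\to u$ uniformly on $V$ and $v_\veps\nearrow v$ on $V'$. Hence the maximum points $(x_\veps,y_\veps)$ of $u^\veps(x)-v_\veps(y)-\Phi(x,y)$ on $V\times V'$ converge to $(\hat x,\hat y)$, and $v_\veps(y_\veps)\to v(\hat y)$.

By Alexandrov's theorem, at almost every point a semiconvex function has a second order Taylor expansion, and its gradient is differentiable relative to the set where it exists. Jensen's lemma \cite[Lemma A.3]{CIL} provides such points $x'$ for $u^\veps$ and $y'$ for $v_\veps$, as close as we like to $x_\veps$ and $y_\veps$, at which the jets
\[
(p,A):=(Du^\veps,D^2u^\veps)(x'),\qquad (q,B):=(Dv_\veps,D^2v_\veps)(y')
\]
satisfy
\[
|(p,-q)-D\Phi(x',y')|\le\veps,\qquad \operatorname{diag}(A,-B)\le D^2\Phi(x',y')+\veps I .
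\]
The extrema which define $u^\veps(x')$ and $v_\veps(y')$ are attained at $x'+\veps p$ and $y'-\veps q$. These points are interior to $V$ and $V'$ for small $\veps$. As in \cite[Lemma A.5]{CIL},
\[
(p,A)\in J^{2,+}_{x'+\veps p}u,\qquad (q,B)\in J^{2,-}_{y'-\veps q}v,\qquad v(y'-\veps q)=v_\veps(y')-\tfrac\veps2|q|^2 .
\]
This gives (a) and (b) along a sequence $\veps_j\searrow0$. We choose the sequence so that $\arctan A_j$ converges to some $\Theta\in\cK$.

For (c), let $x''$ be a point of differentiability of $u^\veps$ near $x'$, and set $p'':=Du^\veps(x'')$. The maximum which defines $u^\veps(x'')$ is attained at the interior point $x''+\veps p''$, so $p''\in\partial u(x''+\veps p'')$. Thus
\[
(x''-x'+\veps(p''-p),\ p''-p)\in\cC(u,\Omega).
\]
The points $x''$ are dense near $x'$, and $p''-p=A(x''-x')+o(|x''-x'|)$. It follows that $(\xi+\veps A\xi,A\xi)\in\cC(u,\Omega)$ for all $\xi\in\R^n$. Every unit vector in the graph of $A$ is therefore within distance $\veps$ of $\cC(u,\Omega)$. Since this cone is closed, $P_\Theta\subset\cC(u,\Omega)$.
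\end{proof}

The essential feature of the next estimate is that its error term does not depend on $A$.

\begin{lem}[Variation of the phase]\label{lem:phase}
For each $M>0$ there are $C,\tau_0>0$, depending only on $n$ and $M$, with the following property. Let $Q\in\cS(2n)$ have blocks $R,S,T$ as in \eqref{trace}, with $\|Q\|\le M$ and $T>0$. If $0<\tau\le\tau_0$ and $A,B\in\cS(n)$ satisfy
\begin{equation}\label{matrix}
A[\xi]-B[\zeta]\le\tau^{-1}T^{-1}[\xi-(I+\tau S)\zeta]-\tau R[\zeta]\qquad\forall\,\xi,\zeta\in\R^n,
\end{equation}
then
\[
F(B)\ge F(A)+\tau\tr_{\arctan A}Q-C\tau^2 .
\]
\end{lem}

\begin{proof}
Taking $\zeta=0$ gives $A\le(\tau T)^{-1}$. We may assume that this inequality is strict, by replacing $A$ with $A-\delta I$ and letting $\delta\searrow0$ at the end. Then $I-sTA$ is invertible for $0\le s\le\tau$. So is $G_s:=I+sS$, if $\tau_0M\le1/2$. Define the symmetric matrices
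\[
W_s:=A(I-sTA)^{-1},\qquad A_s:=sR+G_s^{\mathsf T}W_sG_s .
\]
In \eqref{matrix}, choose $\xi=(I-\tau TA)^{-1}G_\tau\zeta$, so that $\xi-G_\tau\zeta=\tau TA\xi$. We obtain
\[
B[\zeta]\ge\tau R[\zeta]+A[\xi]-\tau T[A\xi]=\tau R[\zeta]+\pair{A\xi}{G_\tau\zeta}=A_\tau[\zeta].
\]
Hence $F(B)\ge F(A_\tau)$.

We now differentiate along the path $A_s$, which starts at $A_0=A$. Since $\dot W_s=W_sTW_s$, the matrix $V_s:=A_s-sR$ satisfies
\[
\dot V_s=(G_s^{-1}S)^{\mathsf T}V_s+V_sG_s^{-1}S+V_s\,G_s^{-1}T(G_s^{-1})^{\mathsf T}\,V_s .
\]
Substituting $V_s=A_s-sR$ gives
\[
\dot A_s=R_s+S_s^{\mathsf T}A_s+A_sS_s+A_sT_sA_s ,
\]
where $R_s,S_s,T_s$ are the blocks of a symmetric matrix $Q_s$ with $\|Q_s-Q\|\le Cs$. By \eqref{trace},
\[
\frac{d}{ds}F(A_s)=\tr_{\arctan A_s}Q_s .
\]
The graph of $A_s$ is the image of the graph of $A$ under the linear map
\[
(\xi,\eta)\mapsto(\zeta,\ G_s^{\mathsf T}\eta+sR\zeta),\qquad\zeta:=G_s^{-1}(\xi-sT\eta),
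\]
which differs from the identity by at most $Cs$ in norm. For small $\tau_0$, the orthogonal projections onto the two graphs therefore also differ by at most $Cs$. All constants here depend only on $n$ and $M$. Thus $\frac d{ds}F(A_s)\ge\tr_{\arctan A}Q-Cs$, and we integrate over $[0,\tau]$.
\end{proof}

\section{A maximum principle on the contact set}\label{sec:MP}

Let $(u,v)$ be an ordered pair on $X$. Let $\Omega\Subset X$ be a ball such that $u$ is Lipschitz on $\overline\Omega$ with constant $L>0$. Fix $\Lambda,\Lambda'\ge0$ such that
\[
|\psi(x,r,p)-\psi(y,s,q)|\le\Lambda(|x-y|+|r-s|)+\Lambda'|p-q|
\]
for $x,y\in\overline\Omega$, $|r|,|s|\le\max_{\overline\Omega}|u|+1$ and $|p|,|q|\le L+1$. We take $\Lambda'=0$ if $\psi$ does not depend on $p$. For $H=H(x,p)\in C^2(\R^n\times\R^n)$ and $\Theta\in\cK$, set
\[
\cE_H(x,p,\Theta):=\tr_\Theta D^2H-\Lambda'|H_x|-\Lambda\big((1+L)|H_p|+H^+\big),
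\]
where $H^+=\max\{H,0\}$ and the right-hand side is evaluated at $(x,p)$.

\begin{thm}[Maximum principle on the contact set]\label{thm:MP}
Let $H\in C^2(\R^n\times\R^n)$ be convex in $p$. Suppose that, for some $x_0\in E\cap\Omega$,
\begin{equation}\label{signs}
H>0\ \text{ on }\{x_0\}\times\overline B_L\qquad\text{and}\qquad H<0\ \text{ on }(E\cap\partial\Omega)\times\overline B_L .
\end{equation}
Then there exist $\bar x\in E\cap\Omega$, $\bar p\in\overline B_L$ and $\Theta\in\cK$ such that
\begin{equation}\label{MP1}
\cE_H(\bar x,\bar p,\Theta)\le0,\qquad P_\Theta\subset\cC(u,\Omega)
\end{equation}
and
\begin{equation}\label{MP2}
\tr\Theta=\psi(\bar x,u(\bar x),\bar p),\qquad\max_{\overline B_L}H(\bar x,\cdot)\ge0 .
\end{equation}
\end{thm}

\begin{proof}
The hypothesis \eqref{signs} persists for $H+\delta|p|^2$ if $\delta>0$ is small. The conclusions pass to the limit $\delta\searrow0$ by compactness, and the last inequality in \eqref{MP2} keeps the limit point off $\partial\Omega$. We may therefore assume that $H_{pp}\ge\delta I$ for some $\delta>0$.

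\smallskip\noindent\underline{Step 1: the penalization.}
For $\tau>0$, define
\[
\Phi_\tau(x,y):=\max_{p\in\R^n}\big(\pair{p}{x-y}-\tau H(y,p)\big).
\]
The maximum is attained at the unique $p=p(x,y)$ with $x-y=\tau H_p(y,p)$. This function is $C^1$ by the implicit function theorem, and
\begin{equation}\label{DPhi}
D_x\Phi_\tau=p,\qquad-D_y\Phi_\tau=p+\tau H_x(y,p).
\end{equation}
Hence $\Phi_\tau$ is $C^2$. Let $R,S,T$ be the blocks of $Q=D^2H(y,p)$. The derivative of $p$ in the direction $(\xi,\zeta)$ is $(\tau T)^{-1}(\xi-(I+\tau S)\zeta)$. Differentiating \eqref{DPhi}, we find
\begin{equation}\label{D2Phi}
D^2\Phi_\tau[(\xi,\zeta)]=\tau^{-1}T^{-1}[\xi-(I+\tau S)\zeta]-\tau R[\zeta].
\end{equation}
Let $M_\tau$ be the maximum of $u(x)-v(y)-\Phi_\tau(x,y)$ over $\overline\Omega\times\overline\Omega$, and let it be attained at $(x_\tau,y_\tau)$.

\smallskip\noindent\underline{Step 2: $M_\tau>0$ for small $\tau$.}
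Let $p_0$ minimize $H(x_0,\cdot)$ on $\overline B_L$, and set $\xi_0:=H_p(x_0,p_0)$. Then $\pair{\xi_0}{p-p_0}\ge0$ for all $p\in\overline B_L$, so $\pair{p_0}{\xi_0}=-L|\xi_0|$. Since $u(x_0)=v(x_0)$, evaluation at $(x_0+\tau\xi_0,x_0)$ gives
\[
M_\tau\ge-\tau L|\xi_0|-\tau\big(\pair{p_0}{\xi_0}-H(x_0,p_0)\big)=\tau H(x_0,p_0)>0 .
\]

\smallskip\noindent\underline{Step 3: location of the maximum.}
For every $\rho>0$ one has $\Phi_\tau(x,y)\ge\rho|x-y|-\tau\max_{\overline B_\rho}H(y,\cdot)$. Together with $M_\tau>0$ and $u(x_\tau)\le u(y_\tau)+L|x_\tau-y_\tau|$, this yields
\[
(v-u)(y_\tau)+(\rho-L)|x_\tau-y_\tau|<\tau\max_{\overline B_\rho}H(y_\tau,\cdot).
\]
The choice $\rho=L+1$ shows that $|x_\tau-y_\tau|$ and $(v-u)(y_\tau)$ are $O(\tau)$. Along a sequence $\tau\searrow0$, both points therefore converge to some $\bar x\in E\cap\overline\Omega$. The choice $\rho=L$ gives $\max_{\overline B_L}H(\bar x,\cdot)\ge0$. By \eqref{signs}, $\bar x\in\Omega$, so $x_\tau$ and $y_\tau$ are interior points for small $\tau$ in this sequence.

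Set $p_\tau:=p(x_\tau,y_\tau)$. It is the gradient of an upper test function for $u$, so $|p_\tau|\le L$, and we may assume that $p_\tau\to\bar p$. In the rest of the proof, $H$ and its derivatives are evaluated at $(y_\tau,p_\tau)$. We have $|x_\tau-y_\tau|=\tau|H_p|$ and
\[
\tau\big(\pair{p_\tau}{H_p}-H\big)=\Phi_\tau(x_\tau,y_\tau)<u(x_\tau)-v(y_\tau)\le\tau L|H_p| .
\]
Consequently,
\begin{equation}\label{values}
|u(x_\tau)-v(y_\tau)|\le\tau\big(L|H_p|+H^+\big).
\end{equation}

\smallskip\noindent\underline{Step 4: the viscosity inequalities.}
Fix a small $\tau$ and apply Lemma \ref{lem:sums} at $(x_\tau,y_\tau)$. Call the resulting element of $\cK$ $\Theta_\tau$. By \eqref{D2Phi}, the matrices $A_j-\delta_jI$ and $B_j+\delta_jI$ satisfy \eqref{matrix} with $Q=D^2H$, whose norm is bounded independently of $\tau$. Also $\arctan(A_j-\delta_jI)\to\Theta_\tau$. We apply Lemma \ref{lem:phase}, use the viscosity inequalities for $A_j$ and $B_j$, and let $j\to\infty$. The result is
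\begin{align*}
\tr\Theta_\tau&\ge\psi(x_\tau,u(x_\tau),p_\tau),\\
\tr\Theta_\tau+\tau\tr_{\Theta_\tau}D^2H-C\tau^2&\le\psi(y_\tau,v(y_\tau),p_\tau+\tau H_x),
\end{align*}
with $C$ independent of $\tau$. Subtracting and using \eqref{values}, we get $\cE_H(y_\tau,p_\tau,\Theta_\tau)\le C\tau$. Along a subsequence, $\Theta_\tau\to\Theta\in\cK$. Since $P_{\Theta_\tau}\subset\cC(u,\Omega)$, this proves \eqref{MP1}. In the limit, the two displayed inequalities also give $\tr\Theta=\psi(\bar x,u(\bar x),\bar p)$.
\end{proof}

\begin{remark}[Exponential barriers]
Let $\ell(x,p)$ be smooth and affine in $p$, and let $H=e^{\kappa\ell}-1$ with $\kappa\ge1$. Then $H$ is convex in $p$, has the sign of $\ell$, and satisfies $H^+\le e^{\kappa\ell}$. Since $D^2H=e^{\kappa\ell}(\kappa^2D\ell\otimes D\ell+\kappa D^2\ell)$, we have
\begin{equation}\label{exp}
\cE_H\ge e^{\kappa\ell}\big(\kappa^2|\Pi_\Theta D\ell|^2-C\kappa\big)\qquad\text{on }\overline\Omega\times\overline B_L\times\cK,
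\end{equation}
where $C$ is independent of $\kappa$.
\end{remark}

\section{Strong comparison principles}\label{sec:SC}

\subsection{Propagation of contact}
Hopf's barrier depends only on $x$, so its gradient can be orthogonal to a plane with a vertical direction. Under (M), a small term which is linear in $p$ removes this obstruction.

We will use the following standard fact. Every neighborhood of a point of $\partial E$ contains a closed ball $\overline{B_\rho(a)}$ which meets $E$ at exactly one point, lying on its boundary sphere. To see this, take a nearby point outside $E$ and a point $x_0\in E$ closest to it. The ball which has the segment joining them as a diameter has the required property.

\begin{prop}\label{prop:open}
Let $(u,v)$ be an ordered pair. If $u$ or $v$ has property (M) at a point of $E$, then that point is interior to $E$.
\end{prop}

\begin{proof}
Suppose not. By duality, we may assume that $u$ is $L$-Lipschitz and satisfies \eqref{M} on a ball $U\Subset X$ about a point of $\partial E$. Choose $\overline{B_\rho(a)}\subset U$ which meets $E$ only at a point $x_0\in\partial B_\rho(a)$, and set
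\[
\phi(x):=\tfrac12(\rho^2-|x-a|^2).
\]
Then $\phi(x_0)=0$, $D\phi(x_0)\ne0$, and $\phi<0$ on $E\setminus\{x_0\}$.

Since $J$ is invertible and $\cD$ is open, there is a unit vector $e\in\cD$ with $\pair{JD\phi(x_0)}{e}\neq0$. Let $\sigma$ be the sign of this number. Choose a ball $\Omega\Subset U$ centered at $x_0$ and constants $b,m>0$ such that
\[
\sigma\pair{JD\phi}{e}\ge b\ \text{ on }\overline\Omega,\qquad\phi\le-2m\ \text{ on }E\cap\partial\Omega .
\]
Fix $\veps>0$ with $\veps L<m$ and $\veps K<b$, and define
\[
\ell(x,p):=\phi(x)+\sigma\veps\pair{e}{p}+m .
\]
Then $H=e^{\kappa\ell}-1$ satisfies \eqref{signs} for every $\kappa\ge1$.

We claim that $\Pi_\Theta D\ell\ne0$ whenever $x\in\overline\Omega$ and $P_\Theta\subset\cC(u,\Omega)$. Indeed, suppose that $D\ell=(D\phi(x),\sigma\veps e)$ is orthogonal to $P_\Theta$. By \eqref{lag}, $(\veps e,-\sigma D\phi(x))\in P_\Theta$. Then \eqref{Mcone} gives
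\[
-\veps b\ge-\sigma\veps\pair{JD\phi(x)}{e}\ge-K\veps^2,
\]
contrary to the choice of $\veps$.

The set of such pairs $(x,\Theta)$ is compact, so $|\Pi_\Theta D\ell|$ has a positive lower bound on it. By \eqref{exp}, for large $\kappa$ we have $\cE_H(x,p,\Theta)>0$ for all these pairs and all $p\in\overline B_L$. This contradicts \eqref{MP1}.
\end{proof}

\subsection{Contact sets are not thin}
The next result uses no one-sided second order bound. Its proof exploits the fact that a Lagrangian plane whose horizontal projection is tangent to a hypersurface contains the vertical normal direction.

\begin{thm}\label{thm:thin}
Let $(u,v)$ be an ordered pair on an open set $X$. Suppose that near each point one of $u,v$ is Lipschitz. If $E$ is contained in a countable union of $C^1$ hypersurfaces, then $E=\emptyset$.
\end{thm}

\begin{proof}
Suppose that $E\neq\emptyset$. The set $E$ is locally compact, and it is covered by countably many compact subsets of $C^1$ graphs. By Baire's theorem, there is a ball $\Omega=B_r(x_0)\Subset X$ with $x_0\in E$ such that $E':=E\cap\overline\Omega$ lies in a single $C^1$ graph. Let $\nu$ be a continuous unit normal of this graph, and set $e:=\nu(x_0)$. After shrinking $r$ and using duality, we may assume that $\pair{\nu}{e}\ge1/2$ on $E'$ and that $u$ is $L$-Lipschitz on $\overline\Omega$.

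Define
\[
\ell(x,p):=\pair{e}{p}+2L-\frac{4L}{r^2}|x-x_0|^2,\qquad H_0:=e^{\kappa\ell}-1 .
\]
Then $H_0$ satisfies \eqref{signs}. On the compact set $Y:=E'\times\overline B_L\times\cK$, consider the continuous function
\[
\omega(x,p,\Theta):=|\Pi_\Theta(\nu(x),0)|^2 .
\]
Where $\omega=0$, \eqref{lag} gives $(0,\nu(x))\in P_\Theta$, and hence $|\Pi_\Theta D\ell|\ge\pair{e}{\nu(x)}\ge1/2$. By \eqref{exp}, we can fix $\kappa$ so that $\cE_{H_0}>0$ on $\{\omega=0\}$. By compactness, there is then $N>0$ such that
\begin{equation}\label{positive}
\cE_{H_0}+N\omega>0\qquad\text{on }Y .
\end{equation}

For $x,y\in E'$ one has $\pair{\nu(x)}{y-x}=o(|y-x|)$ uniformly as $|y-x|\to0$. Thus the $2$-jets $(0,0,\nu\otimes\nu)$ on $E'$ satisfy the hypotheses of Whitney's extension theorem (compare \cite{HW}). We obtain $d\in C^2(\R^n)$ with
\[
d=0,\qquad Dd=0,\qquad D^2d=\nu\otimes\nu\qquad\text{on }E' .
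\]
The function $H(x,p):=H_0(x,p)+Nd(x)$ is convex in $p$ and satisfies \eqref{signs}. Moreover, $\cE_H=\cE_{H_0}+N\omega$ on $Y$. Hence \eqref{positive} contradicts Theorem \ref{thm:MP}.
\end{proof}

\subsection{The general theorem and its consequences}

\begin{thm}[Strong comparison]\label{thm:main}
Let $X\subset\R^n$ be open and connected, let $\psi$ be locally Lipschitz, and let $(u,v)$ be an ordered pair for \eqref{eq}. Let $Z\subset X$ be a relatively closed set, possibly empty, which is contained in a countable union of $C^1$ submanifolds of codimension at least two. Suppose that
\begin{enumerate}[label=(\roman*)]
\item at each point of $X\setminus Z$, one of $u,v$ has property (M);
\item near each point of $Z$, one of $u,v$ is Lipschitz.
\end{enumerate}
Then either $u<v$ in $X$ or $u\equiv v$ in $X$. In particular, this holds whenever $u$ or $v$ is locally semiconvex or locally semiconcave.
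\end{thm}

\begin{proof}
The closed set $Z$ has zero $(n-1)$-dimensional Hausdorff measure, so $X\setminus Z$ is connected and dense in $X$. By Proposition \ref{prop:open}, $E\setminus Z$ is open and closed in $X\setminus Z$. If it is nonempty, then $E\supset X\setminus Z$, and $E=X$ because $E$ is closed. Otherwise $E\subset Z$. Since $Z$ is covered by countably many $C^1$ hypersurfaces, Theorem \ref{thm:thin} gives $E=\emptyset$.
\end{proof}

\begin{cor}[Supercritical phases]\label{cor:super}
If $\inf\psi>(n-2)\pi/2$ or $\sup\psi<-(n-2)\pi/2$, then \eqref{SC} holds for every ordered pair on a connected open set.
\end{cor}

\begin{proof}
By duality, assume that $\psi\ge(n-2)\pi/2+\delta$ with $0<\delta<\pi/2$. Every $(p,A)\in J^{2,+}_xu$ satisfies $\arctan\lambda_{\min}(A)\ge\delta-\pi/2$, that is, $A\ge-(\cot\delta)I$. By the viscosity characterization of convexity \cite{HL09}, $u+\frac12(\cot\delta)|x|^2$ is locally convex. Theorem \ref{thm:main} now applies.
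\end{proof}

We also obtain comparison for the Dirichlet problem, with no monotonicity or convexity of $\psi$ in the gradient and no restriction on the size of the domain.

\begin{cor}[Comparison]
Let $X$ be a bounded domain and let $\psi(x,r,p)$ be nondecreasing in $r$. Let $u\in\USC(\overline X)$ be a subsolution and $v\in\LSC(\overline X)$ a supersolution of \eqref{eq} in $X$, both real valued. Suppose that they satisfy (i) and (ii) of Theorem \ref{thm:main}, which is automatic for the phases of Corollary \ref{cor:super}. If $u\le v$ on $\partial X$, then $u\le v$ in $X$.
\end{cor}

\begin{proof}
Otherwise $m:=\max_{\overline X}(u-v)>0$ is attained in $X$. By the monotonicity of $\psi$, $(u-m,v)$ is an ordered pair, so $u-v\equiv m$ in $X$. Upper semicontinuity gives $u-v\ge m$ on $\partial X$, a contradiction.
\end{proof}

\subsection{Arbitrary phases in the plane}
When $n=2$, the information on $\tr\Theta$ in \eqref{MP2} allows us to dispense with (M), even if the phase changes sign.

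\begin{thm}\label{thm:plane}
Let $X\subset\R^2$ be open and connected, and let $\psi=\psi(x,r)$ be locally Lipschitz. Then \eqref{SC} holds for every ordered pair of locally Lipschitz functions.
\end{thm}

\begin{proof}
Suppose that $\partial E\ne\emptyset$, and set $\theta(x):=\psi(x,u(x))$. The proof of Corollary \ref{cor:super} shows that $u$ is semiconvex near any point of $E$ where $\theta>0$. Likewise, $v$ is semiconcave near any point of $E$ where $\theta<0$. By Proposition \ref{prop:open}, the locally Lipschitz function $\theta$ vanishes on $\partial E$.

Choose $\overline{B_\rho(a)}\subset X$ which meets $E$ only at a point $x_0\in\partial B_\rho(a)$, and a ball $\Omega\Subset X$ centered at $x_0$. Let $g\in C^2(\R^2)$ equal $|x-a|^{-2}-\rho^{-2}$ for $|x-a|\ge\rho/2$. Then $g(x_0)=0$ and $g<0$ on $E\setminus\{x_0\}$. Also $\Delta g\ge2b$ on $E\cap\overline\Omega$ for some $b>0$. Fix $\mu>0$ with
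\[
\mu^2\ge\Lambda\big((1+L)\mu+1\big)+1,
\]
and set $H(x,p):=g(x)+\veps e^{\mu p_1}$. For small $\veps>0$, \eqref{signs} holds. Let $(\bar x,\bar p,\Theta)$ be given by Theorem \ref{thm:MP}. Below, $C$ denotes constants independent of $\veps$.

By \eqref{MP2}, $g(\bar x)\ge-\veps e^{\mu L}$. Thus $\bar x\in E$ is within distance $C\veps$ of the open ball $B_\rho(a)$, and hence of $\partial E$. If $\theta_1,\theta_2$ are the eigenvalues of $\Theta$, it follows that
\[
|\cos\theta_1-\cos\theta_2|\le|\theta_1+\theta_2|=|\theta(\bar x)|\le C\veps .
\]
Let $f_1,f_2$ be corresponding orthonormal eigenvectors. The vectors $(\cos\theta_i\,f_i,\sin\theta_i\,f_i)$ form an orthonormal basis of $P_\Theta$. With $t:=\cos\theta_1$, we obtain
\begin{align*}
\tr_\Theta D^2H&=\sum_{i=1}^2\cos^2\theta_i\,D^2g[f_i]+\veps\mu^2e^{\mu\bar p_1}\sum_{i=1}^2\sin^2\theta_i\,\pair{f_i}{e_1}^2\\
&\ge2bt^2-C(\veps t+\veps^2)+\veps\mu^2e^{\mu\bar p_1}(1-t^2-C\veps)\\
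&\ge\veps\mu^2e^{\mu\bar p_1}-C\veps^2,
\end{align*}
provided that $\veps\mu^2e^{\mu L}\le b$. Now $\Lambda'=0$, and $H^+(\bar x,\bar p)\le\veps e^{\mu\bar p_1}$. By the choice of $\mu$,
\[
\cE_H(\bar x,\bar p,\Theta)\ge\veps e^{-\mu L}-C\veps^2>0
\]
for small $\veps$, contrary to \eqref{MP1}. Hence $\partial E=\emptyset$, which is \eqref{SC}.
\end{proof}

\section{Examples of equations where strong comparison fails}\label{sec:ex}

We end by showing that Theorems \ref{thm:thin} and \ref{thm:main} do not extend to H\"older phases or to the complex Hessian.

\begin{example}[H\"older phases]
For $0<\beta<1$, let
\[
\psi(x):=\frac\pi2-\arctan(|x_1|^\beta),\qquad u(x):=\frac{|x_1|^{2-\beta}}{(2-\beta)(1-\beta)},\qquad v(x):=u(x)+|x_1| .
\]
The phase is of class $C^{0,\beta}$. Both functions are convex and solve \eqref{eq} classically where $x_1\ne0$. On $\{x_1=0\}$ neither has an upper test function. The Hessian $B$ of a lower test function there is nonpositive on $e_1^\perp$, so it has at most one positive eigenvalue, and $F(B)<\pi/2$. Thus $u\le v$ are viscosity solutions whose contact set is a hyperplane. Bhattacharya and Ogden \cite{BO} add corners to cusps in this way in their construction of nonunique solutions for continuous phases.
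\end{example}

\begin{example}[The complex equation]
In $\mathbb C^2$, consider
\[
\arctan\lambda_1(u_{j\bar k})+\arctan\lambda_2(u_{j\bar k})=\frac\pi2 ,
\]
which says that $(u_{j\bar k})>0$ and $\det(u_{j\bar k})=1$. For $t>0$, take the rescalings
\[
u_t(z):=2|z_1|\big(t+t^{-1}|z_2|^2\big)
\]
of B\l ocki's example \cite{Bl}. They solve the equation classically where $z_1\neq0$. On $\{z_1=0\}$ there are no upper test functions. Every lower test function there has $\varphi_{2\bar2}\le0$, and hence phase less than $\pi/2$. So each $u_t$ is a viscosity solution. It is locally semiconvex, being the supremum over $\alpha\in\R$ of the functions $2\operatorname{Re}(e^{i\alpha}z_1)(t+t^{-1}|z_2|^2)$, whose Hessians are locally bounded uniformly in $\alpha$. In the unit ball, $u_1\le u_2$, with equality exactly on $\{z_1=0\}$.
\end{example}

\end{document}
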